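\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\begin{document}

\title[Bi-Free Extremes without Transforms]{Bi-Free Extremes in the Plane \\ without Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bi-free independence, Bi-free max-convolution, Free product of Hilbert spaces.}
\subjclass[2020]{Primary: 46L54; Secondary: 60G70, 46L53}

\begin{abstract}
We give an elementary proof of Voiculescu's formula for the bi-free max-convolution. On a free product of Hilbert spaces, the meet of two free projections sends the state vector to an explicit series of alternating tensors. The formula is the scalar product of two such vectors, which is a geometric series.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

The free extreme value theory of Ben Arous and Voiculescu \cite{BAV} rests on the identity $\varphi(P_1 \wedge P_2) = (\varphi(P_1)+\varphi(P_2)-1)_+$ for free projections. Its bi-free counterpart is Theorem~2.1 of Voiculescu's paper \cite{V4}, which computes $\varphi((P_1 \wedge P_2)(Q_1 \wedge Q_2))$ for bi-free pairs of projections $(P_1,Q_1)$ and $(P_2,Q_2)$. That theorem determines the bi-free max-convolution, whose stable and infinitely divisible laws were later described by Huang and Wang \cite{HW}. The purpose of this note is to prove it directly from the definition of bi-freeness. The vector $(P_1 \wedge P_2)\xi$, where $\xi$ is the state vector of the free product, satisfies a one-step recursion. We solve the recursion, do the same for $(Q_1 \wedge Q_2)\xi$, and take the scalar product. The identity for free projections is proved along the way, and the commutation hypotheses of \cite{V4} are not needed.

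The proof in \cite{V4} treats the quantity as an atom of an additive bi-free convolution. It uses the identity for free projections, the free $R$-transform, the partial bi-free $R$-transform (\cite{V2}; see also \cite{S}), an analytic continuation and a passage to the boundary. Belinschi, Bercovici, Gu and Skoufranis \cite{BBGS} later studied atoms of general additive bi-free convolutions by analytic subordination. None of these results is used here. Our closest precedent is the derivation of the partial $R$-transform itself: the sum over alternating words in Lemma~2.1 below occurs in \cite[Lemmas~2.7 and~2.9]{V2}, where it comes from Haagerup's expansion \cite{H} of the resolvent of a free sum near infinity. Eigenvectors given by products along words are also familiar from spectral theory on trees (compare \cite{A}). The simplification consists in obtaining the expansion for the meet itself, so that no resolvent has to be introduced, inverted or continued.

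Section~1 recalls the free product and the meaning of bi-freeness. Section~2 contains the proof. Section~3 passes from projections to hermitian variables, as in \cite{V4}.

\section{Preliminaries}
\label{sec1}

\subsection{}
\label{sec1.1} By $({\mathcal A},\varphi)$ we denote a von~Neumann algebra with a normal state, which need be neither faithful nor tracial. Projections are self-adjoint and scalar products are linear in the first variable. The meet $P_1 \wedge P_2$ of two projections is the projection onto their common fixed vectors. These are the fixed vectors of the positive contraction $(P_1+P_2)/2$, so by the spectral theorem
\begin{equation}
\label{eq1}
P_1 \wedge P_2 = \lim_{n \to \infty} \left(\frac{P_1+P_2}{2}\right)^n \quad \text{strongly.}
\end{equation}

\subsection{}
\label{sec1.2} We recall the free product of two Hilbert spaces ${\mathcal H}_1,{\mathcal H}_2$ with unit vectors $\xi_1,\xi_2$ (\cite[1.2--1.4]{V1}). Let $W$ be the set of alternating words in the letters $1,2$, the empty word included. Put ${\mathcal H}_i^\circ = {\mathcal H}_i \ominus {\mathbb C}\xi_i$ and
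\[
{\mathcal H} = \bigoplus_{w \in W} {\mathcal H}_w^\circ, \qquad {\mathcal H}_\emptyset^\circ = {\mathbb C}\xi, \qquad {\mathcal H}_{i_1\dots i_n}^\circ = {\mathcal H}_{i_1}^\circ \otimes \dots \otimes {\mathcal H}_{i_n}^\circ,
\]
where $\xi$ is a unit vector, regarded as the empty tensor product.

For fixed $i$, the set $W$ is partitioned into the pairs $\{w,iw\}$, where $w$ does not begin with $i$. For $T \in {\mathcal B}({\mathcal H}_i)$, the left operator $\lambda_i(T)$ acts as $T \otimes I$ on each of the corresponding blocks
\[
{\mathcal H}_w^\circ \oplus {\mathcal H}_{iw}^\circ = {\mathcal H}_i \otimes {\mathcal H}_w^\circ,
\]
where $x \in {\mathcal H}_w^\circ$ is identified with $\xi_i \otimes x$. Symmetrically, the right operator $\rho_i(T)$ acts as $I \otimes T$ on ${\mathcal H}_w^\circ \oplus {\mathcal H}_{wi}^\circ = {\mathcal H}_w^\circ \otimes {\mathcal H}_i$, for each $w$ not ending with $i$.

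\subsection{}
\label{sec1.3} Two pairs $(a_1,b_1)$, $(a_2,b_2)$ in $({\mathcal A},\varphi)$ are bi-free if they have the same joint moments as some pairs $(\lambda_i(A_i),\rho_i(B_i))$, $i=1,2$, have in the state given by $\xi$ on a free product \cite[Definition~2.6]{V1}. The definition does not depend on the model: any operators $A_i,B_i$ may be used, provided $(A_i,B_i)$ has the moments of $(a_i,b_i)$ for each $i$ \cite[Proposition~2.9]{V1}. (The free product there is the algebraic one. For Hilbert spaces it is an invariant subspace of ${\mathcal H}$ containing $\xi$, and so gives the same moments.)

We take both $({\mathcal H}_i,\xi_i)$ to be copies of the space of the GNS representation $\pi$ of $({\mathcal A},\varphi)$, with its cyclic vector. Bi-freeness then says that $a_1,a_2,b_1,b_2$ have the same joint moments with respect to $\varphi$ as
\[
\lambda_1(\pi(a_1)),\ \lambda_2(\pi(a_2)),\ \rho_1(\pi(b_1)),\ \rho_2(\pi(b_2))
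\]
have with respect to $\langle\,\cdot\,\xi,\xi\rangle$.

\section{Two-faced pairs of projections}
\label{sec2}

For $w = i_1\dots i_n \in W$, numbers $c_1,c_2$ and vectors $u_i \in {\mathcal H}_i^\circ$, we write
\[
c_w = c_{i_1}\cdots c_{i_n}, \qquad u_w = u_{i_1} \otimes \dots \otimes u_{i_n} \in {\mathcal H}_w^\circ,
\]
with $c_\emptyset = 1$ and $u_\emptyset = \xi$. Two lemmas precede the theorem.

\bigskip
\noindent
{\bf Lemma 2.1.} {\em The series $\sum_{w \in W} c_w$ converges absolutely if and only if $|c_1c_2| < 1$, and then
\[
\sum_{w \in W} c_w = \frac{(1+c_1)(1+c_2)}{1-c_1c_2}\,.
\]
}

\bigskip
\noindent
{\bf {\em Proof.}} An alternating word consists, in exactly one way, of an optional letter $2$, then $k \ge 0$ copies of $12$, then an optional letter $1$. So the series is the expansion of $(1+c_2)\bigl(\sum_{k \ge 0}(c_1c_2)^k\bigr)(1+c_1)$.\qed

\bigskip
\noindent
{\bf Lemma 2.2.} {\em For $i=1,2$ let $T_i$ be a projection on ${\mathcal H}_i$ with $p_i = \langle T_i\xi_i,\xi_i\rangle > 0$, and define $u_i \in {\mathcal H}_i^\circ$ by
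\[
T_i\xi_i = p_i(\xi_i+u_i).
\]
Let $T$ be either $\lambda_1(T_1) \wedge \lambda_2(T_2)$ or $\rho_1(T_1) \wedge \rho_2(T_2)$. If $p_1+p_2 \le 1$, then $T\xi = 0$. If $p_1+p_2 > 1$, then
\[
T\xi = (p_1+p_2-1)\sum_{w \in W} u_w,
\]
the orthogonal series being convergent in ${\mathcal H}$.
}

\bigskip
\noindent
{\bf {\em Proof.}} Consider first the left operators. The projection $T_i$ fixes $\xi_i+u_i$ and sends $\xi_i$ to a multiple of it, so it maps ${\mathbb C}\xi_i + {\mathbb C}u_i$ onto ${\mathbb C}(\xi_i+u_i)$. Tensoring with $u_w$, where $w$ does not begin with $i$, we see that
\begin{equation}
\label{eq2}
\lambda_i(T_i) \ \text{ maps } \ {\mathbb C}u_w + {\mathbb C}u_{iw} \ \text{ onto } \ {\mathbb C}(u_w+u_{iw}).
\end{equation}
(Some of these vectors may be zero.) Hence the closed subspace ${\mathcal K} = \bigoplus_w {\mathbb C}u_w$, which contains $\xi$, is invariant under both $\lambda_i(T_i)$, and by \eqref{eq1} under $T$. Thus $T\xi$ is the orthogonal projection of $\xi$ onto the space of common fixed vectors in ${\mathcal K}$.

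By \eqref{eq2}, a vector $x \in {\mathcal K}$ with components $x_w \in {\mathbb C}u_w$ is fixed by both $\lambda_i(T_i)$ if and only if
\[
x_{iw} = u_i \otimes x_w \quad \text{whenever } iw \in W.
\]
By induction on the length, this says that $x_w = tu_w$ for all $w$, with a single scalar $t$. For the right operators the same argument gives the recursion $x_{wi} = x_w \otimes u_i$, which has the same solutions.

It remains to see when these solutions are square-summable. From $\|T_i\xi_i\|^2 = p_i$ we get $\|u_i\|^2 = (1-p_i)/p_i$. For $c_i = \|u_i\|^2$ we thus have $1+c_i = 1/p_i$ and $1-c_1c_2 = (p_1+p_2-1)/(p_1p_2)$, and Lemma~2.1 gives
\[
\sum_{w \in W} \|u_w\|^2 =
\begin{cases}
\infty & \text{if } p_1+p_2 \le 1, \\
(p_1+p_2-1)^{-1} & \text{if } p_1+p_2 > 1.
\end{cases}
\]
In the first case the only common fixed vector in ${\mathcal K}$ is $0$, so $T\xi = 0$. In the second case the common fixed vectors in ${\mathcal K}$ are the multiples of $\Omega = \sum_w u_w$. Since $\langle \xi,\Omega\rangle = 1$, we get $T\xi = \Omega/\|\Omega\|^2 = (p_1+p_2-1)\Omega$.\qed

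\bigskip
\noindent
{\bf Theorem 2.1.} {\em Let $(P_1,Q_1)$ and $(P_2,Q_2)$ be bi-free two-faced pairs of projections in $({\mathcal A},\varphi)$, and put $P = P_1 \wedge P_2$, $Q = Q_1 \wedge Q_2$. Then
\[
\varphi(P) = (\varphi(P_1)+\varphi(P_2)-1)_+, \qquad \varphi(Q) = (\varphi(Q_1)+\varphi(Q_2)-1)_+.
\]
If one of the four numbers $\varphi(P)$, $\varphi(Q)$, $\varphi(P_1Q_1)$, $\varphi(P_2Q_2)$ vanishes, then $\varphi(PQ) = 0$. Otherwise $\varphi(PQ) \ne 0$ and
\[
\frac{\varphi(P)\varphi(Q)}{\varphi(PQ)} = \frac{\varphi(P_1)\varphi(Q_1)}{\varphi(P_1Q_1)} + \frac{\varphi(P_2)\varphi(Q_2)}{\varphi(P_2Q_2)} - 1.
\]
}

\bigskip
When the $P_i$ commute with the $Q_j$, the four numbers are nonnegative and this is \cite[Theorem~2.1]{V4}.

\bigskip
\noindent
{\bf {\em Proof.}} Put $p_i = \varphi(P_i)$ and $q_i = \varphi(Q_i)$. In the free product of \ref{sec1.3} consider the vectors
\[
\eta = \bigl(\lambda_1(\pi(P_1)) \wedge \lambda_2(\pi(P_2))\bigr)\xi, \qquad \zeta = \bigl(\rho_1(\pi(Q_1)) \wedge \rho_2(\pi(Q_2))\bigr)\xi.
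\]
By \eqref{eq1} and the normality of $\varphi$, the numbers $\varphi(P)$, $\varphi(Q)$, $\varphi(PQ)$ are limits of expectations of polynomials in the four projections. They may therefore be computed in the free product:
\[
\varphi(P) = \langle \eta,\xi\rangle, \qquad \varphi(Q) = \langle \zeta,\xi\rangle, \qquad \varphi(PQ) = \langle \zeta,\eta\rangle.
\]
If some $p_i$ is $0$, then $p_1+p_2 \le 1$, and $\eta = 0$ because $\|\eta\|^2 = \varphi(P) \le p_i$. Otherwise Lemma~2.2 applies. In both cases $\varphi(P) = (p_1+p_2-1)_+$, and $\eta = 0$ when this number is $0$. The same holds for $Q$ and $\zeta$. This settles everything except the value of $\varphi(PQ)$ when $\varphi(P) > 0$ and $\varphi(Q) > 0$.

In that case write $\pi(P_i)\xi_i = p_i(\xi_i+u_i)$ and $\pi(Q_i)\xi_i = q_i(\xi_i+v_i)$ with $u_i,v_i \in {\mathcal H}_i^\circ$, and put $c_i = \langle v_i,u_i\rangle$. Then
\begin{equation}
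\label{eq3}
\varphi(P_iQ_i) = \langle \pi(Q_i)\xi_i,\pi(P_i)\xi_i\rangle = p_iq_i(1+c_i).
\end{equation}
By Lemma~2.2, $\eta = \varphi(P)\sum_w u_w$ and $\zeta = \varphi(Q)\sum_w v_w$. The series $\sum_w \langle v_w,u_w\rangle = \sum_w c_w$ converges absolutely by the Cauchy--Schwarz inequality. So Lemma~2.1 gives $|c_1c_2| < 1$ and
\[
\varphi(PQ) = \langle \zeta,\eta\rangle = \varphi(P)\varphi(Q)\,\frac{(1+c_1)(1+c_2)}{1-c_1c_2}\,.
\]
By \eqref{eq3}, this vanishes exactly when one of the $\varphi(P_iQ_i)$ does. If neither does, then
\[
\frac{\varphi(P)\varphi(Q)}{\varphi(PQ)} = \frac{1-c_1c_2}{(1+c_1)(1+c_2)} = \frac{1}{1+c_1} + \frac{1}{1+c_2} - 1,
\]
which by \eqref{eq3} is the asserted formula.\qed

\section{Max-convolution of planar distributions}
\label{sec3}

For completeness we recall from \cite[Section~3]{V4} how the theorem yields the max-convolution. Write $E(a;\omega)$ for the spectral projections of a hermitian operator $a$. The maximum $a_1 \vee a_2$ in the spectral order is determined by
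\[
E(a_1 \vee a_2;(-\infty,s]) = E(a_1;(-\infty,s]) \wedge E(a_2;(-\infty,s]), \qquad s \in {\mathbb R}.
\]
The distribution function of a commuting hermitian pair $(a,b)$ is
\[
F(s,t) = \varphi\bigl(E(a;(-\infty,s])\,E(b;(-\infty,t])\bigr),
\]
and its marginals are denoted by $F_1(s)$ and $F_2(t)$.

\bigskip
\noindent
{\bf Corollary 3.1.} {\em Let $(a_1,b_1)$ and $(a_2,b_2)$ be bi-free hermitian pairs in $({\mathcal A},\varphi)$ with $[a_i,b_j] = 0$ for all $i,j$, and let $F$ and $G$ be their distribution functions. The distribution function $H$ of $(a_1 \vee a_2,b_1 \vee b_2)$ has marginals $H_j = (F_j+G_j-1)_+$. It satisfies
\[
\frac{H_1(s)H_2(t)}{H(s,t)} = \frac{F_1(s)F_2(t)}{F(s,t)} + \frac{G_1(s)G_2(t)}{G(s,t)} - 1
\]
at the points where $H_1(s)$, $H_2(t)$, $F(s,t)$, $G(s,t)$ are all positive, and it vanishes at all other points.
}

\bigskip
\noindent
{\bf {\em Proof.}} The two maxima lie in the commuting von~Neumann algebras generated by $a_1,a_2$ and by $b_1,b_2$, so $H$ is defined. Fix $s,t$ and put $P_i = E(a_i;(-\infty,s])$, $Q_i = E(b_i;(-\infty,t])$. On a compact interval the indicator function of a half-line is the pointwise limit of a uniformly bounded sequence of polynomials. Taking strong limits, the equality of moments in \ref{sec1.3} therefore passes to these spectral projections. A spectral projection of $\lambda_i(A)$, for hermitian $A$, is the image under $\lambda_i$ of the corresponding spectral projection of $A$, and likewise for $\rho_i$. Hence $(P_1,Q_1)$ and $(P_2,Q_2)$ are bi-free. Now apply Theorem~2.1, in which $\varphi(P) = H_1(s)$, $\varphi(Q) = H_2(t)$ and $\varphi(PQ) = H(s,t)$.\qed

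\bigskip
\noindent
{\bf Remark 3.1.} For unbounded self-adjoint operators affiliated with ${\mathcal A}$, commutation and bi-freeness are understood as properties of the algebras generated by their spectral projections. Theorem~2.1 then applies at once, so the corollary holds for them as well. In particular the distributions need not have compact support.

\begin{thebibliography}{9}

\bibitem{A} Aomoto, K., {\em Point spectrum on a quasi homogeneous tree}, Pacific J. Math. {\bf 147} (1991), 231--242.

\bibitem{BBGS} Belinschi, S.~T., Bercovici, H., Gu, Y., and Skoufranis, P., {\em Analytic subordination for bi-free convolution}, J. Funct. Anal. {\bf 275} (2018); arXiv:1702.01673.

\bibitem{BAV} Ben Arous, G., and Voiculescu, D.~V., {\em Free extreme values}, Ann. Probab. {\bf 34} (2006), 2037--2059.

\bibitem{H} Haagerup, U., {\em On Voiculescu's $R$- and $S$-transforms for free non-commuting random variables}, in ``Free Probability Theory'', Fields Inst. Commun. {\bf 12} (1997), 127--148.

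\bibitem{HW} Huang, H.-W., and Wang, J.-C., {\em Bi-free extreme values}, J. Funct. Anal. {\bf 278} (2020); arXiv:1811.10007.

\bibitem{S} Skoufranis, P., {\em Independences and partial $R$-transforms in bi-free probability}, Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 52} (2016); arXiv:1410.4265.

\bibitem{V1} Voiculescu, D.~V., {\em Free probability for pairs of faces I}, Comm. Math. Phys. {\bf 332} (2014), 955--980; arXiv:1306.6082.

\bibitem{V2} Voiculescu, D.~V., {\em Free probability for pairs of faces II: $2$-variables bi-free partial $R$-transform and systems with rank $\le 1$ commutation}, Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 52} (2016), 1--15; arXiv:1308.2035.

\bibitem{V4} Voiculescu, D.~V., {\em Free probability for pairs of faces IV: bi-free extremes in the plane}, J. Theoret. Probab. {\bf 30} (2017); arXiv:1505.05020.

\end{thebibliography}

\end{document}
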